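\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbf E}
\newcommand\PP{\mathbf P}
\newcommand\X{\mathcal X}
\newcommand\LL{\mathcal L}
\newcommand\dist{\mathsf d}
\newcommand\e{\mathrm e}
\newcommand\dd{\,\mathrm d}
\newcommand\op{\mathrm{op}}
\newcommand\one{\mathbf 1}
\renewcommand\phi{\varphi}

\begin{document}

\title[Optimal Growth for Spectral Rigidity]{The Optimal Growth Condition for Number Rigidity of Discrete Random Schr\"odinger Operators}
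\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-H_X+V+\xi$ be a random Schr\"odinger-type operator on a graph of dimension $d$, with a confining potential $V$ and a noise $\xi$. We determine which lower bounds on $V$ force the eigenvalues of $H$ to be number rigid. For independent noise and regular $\phi$, the bound $V(v)\gtrsim\phi(|v|)$ does so if and only if $\int^\infty\phi(r)^2r^{-d-1}\dd r=\infty$. There is a similar sharp test for every rate of covariance decay. We also prove that the spectrum of $-\Delta+|x|^\delta+\xi$ on $\Z$, with i.i.d.\ Gaussian noise of any positive variance, is number rigid if and only if $\delta\geq1/2$. This answers a question of Gaudreau Lamarre, Ghosal and Liao in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathscr G=(\mathscr V,\mathscr E)$ be an infinite connected graph with root $0$ and graph distance $\dist$, whose spheres of radius $n$ have $O(n^{d-1})$ vertices. We study the eigenvalues of
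\[H=-H_X+V+\xi,\]
where
\begin{enumerate}
\item $H_X$ generates a possibly non-symmetric random walk $X$ on $\mathscr G$;
\item $V$ is deterministic and tends to infinity away from the root; and
\item $\xi$ is a centered, possibly correlated, random field.
\end{enumerate}
Following Ghosh and Peres \cite{GP}, the spectrum is called {\it number rigid} if the eigenvalues outside any bounded set determine how many lie inside.

Gaudreau Lamarre, Ghosal and Liao \cite[Theorems 3.16 and 3.17]{GGL} proved number rigidity when $V(v)/\dist(0,v)^\alpha\to\infty$, for an exponent $\alpha\in[d/2,d]$ that depends on the correlations of $\xi$. They showed that their variance criterion can fail when $V(v)=\dist(0,v)^\alpha$, and left open whether any such growth is needed for rigidity itself. In particular, \cite[Problem 1.4]{GGL} asks whether the spectrum is always number rigid for the simple random walk on $\Z^d$ with i.i.d.\ standard Gaussian noise and $V(v)=\dist(0,v)^\delta$, $\delta>0$. We find the exact growth condition, and show that the answer to this question is no.

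\subsection{Organization}
Section \ref{sec:outline} explains the ideas, and Section \ref{sec:main} contains the precise statements. Theorem \ref{thm:rigid} is proved in Section \ref{sec:rigid}, Theorem \ref{thm:sharp} in Sections \ref{sec:coupling} and \ref{sec:sharp}, and Theorem \ref{thm:line} in Sections \ref{sec:comm} and \ref{sec:line}.

\subsection{Outline of Main Results}

\begin{theorem}[Informal Statement]
Let $\xi$ be i.i.d.\ Gaussian, let $d\geq1$ be an integer, and let $\phi$ be increasing and regular.
\begin{enumerate}
\item If $\int^\infty\phi(r)^2r^{-d-1}\dd r=\infty$, then the spectrum is number rigid whenever $V(v)\gtrsim\phi(\dist(0,v))$.
\item If the integral converges, then rigidity fails for the simple random walk on $\Z^d$ and some finite potential $V(v)\gtrsim\phi(\dist(0,v))$.
\item For the simple random walk on $\Z$ and $V(x)=|x|^\delta$, the spectrum is number rigid if and only if $\delta\geq1/2$.
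\end{enumerate}
\end{theorem}

The formal statements also cover correlated and non-Gaussian noise.

\subsection{Proof Strategy and Previous Results}

Our proof of rigidity uses the semigroup traces of \cite{GGL}, averaged over many scales with suitable weights. Averaging over scales goes back to \cite{GP,HS}, and was applied to semigroups in \cite{GGLL}. Djellouli \cite{Dj} recently gave a pathwise criterion for rigidity that allows heavy tails. It requires the total displacement of the first $n$ eigenvalues to be negligible compared with the $n$-th unperturbed eigenvalue.

Most of our work concerns the failure of rigidity. For independent points, this can be shown by shifting labels and comparing product measures; see Peres and Sly \cite{PS} and Ghosh and Krishnapur \cite{GK}. The closest work is that of Djellouli and Gaudreau Lamarre \cite{DG} on the toy model $\{\|v\|^\delta+\xi(v)\}_{v\in\Z^d}$, in which $H_X$ is dropped. For the $\ell^1$ and $\ell^\infty$ norms and i.i.d.\ Gaussian noise, that model is not rigid if $\delta<1/2$, and is rigid if $\delta>\min\{d/2,1\}$; the case $d=1$ is credited there to earlier work. We also use a shift of labels. The difficulty is that every eigenvalue of $H$ depends on all of the noise, through a map whose Jacobian can degenerate (see \cite{AW}), and infinitely many eigenvalues must be matched exactly.

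On $\Z$, we match them by repeated conjugation with a diagonal counterterm. This is in the spirit of Craig \cite{Cr} and P\"oschel \cite{Po}, although here the hopping is not small and the iteration is carried out in law. The required decay estimate uses fractional moments \cite{AM} and rare potential barriers \cite{SS}. We select the barriers with auxiliary random marks, a device also used by Jiang and Shi \cite{JS}.

\subsection{Future Directions}
For $d\geq2$, our counterexamples have the prescribed order of growth near the threshold, but they are not radial. We do not decide rigidity for the particular potential $\dist(0,v)^\delta$ when $d\geq2$ and $\delta<d/2$. The results of \cite{DG} suggest that the answer then depends on the gaps between the values of $V$ as well as on its growth.

\section{Proof Outline}\label{sec:outline}

This section is heuristic, and we take $\xi$ to be i.i.d.\ Gaussian.

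For $t_k=1/\phi(2^k)$, the trace of $\e^{-t_kH}$ fluctuates like $t_k\sum_{\dist(0,v)\leq2^k}\xi(v)$. Its variance is thus of order $1/b_k$, where $b_k=\phi(2^k)^22^{-kd}$. Distant scales are nearly uncorrelated, so the average of these traces with weights $b_k$ has variance of order $1/\sum_kb_k$. This is the origin of the integral test.

For the converse on $\Z^d$, we let $V$ differ by large factors at nearby sites. Each eigenfunction then concentrates on one site, and the spectrum is close in total variation to that of a diagonal operator, whose labels can be shifted.

For $V(x)=|x|^\delta$ on $\Z$, the operator is not close to diagonal. If $\delta<1/2$, however, translating the potential on a half-line by one site preserves its law up to equivalence. If a few bonds near the origin were cut, this translation would create exactly one eigenvalue. Very large potentials at two sites cut these bonds up to a small error $R$. To remove the error, we look for an antisymmetric $A$ such that $R+[A,H]$ is diagonal. Conjugation by $\e^A$ then turns $R$ into a small change of the noise, up to second order.

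The key observation is that $A\mapsto[A,H]$, read above the diagonal, is a {\it self-adjoint} Schr\"odinger operator on the half-plane $\{x<y\}$. Its potential is $W_y-W_x$, where $W=V+\xi$, so it increases when a nondecreasing function is added to $W$. This monotonicity gives Wegner-type bounds. Together with rare steep stretches of the noise, these bounds make $A$ decay at every disorder strength.

\section{Main Results}\label{sec:main}

\subsection{Basic Definitions and Notations}

\begin{assumption}\label{ass}
There are constants $d\geq1$ and $\mathfrak c,\mathfrak q,\mathfrak m>0$ such that:
\begin{enumerate}
\item $|\{u:\dist(u,v)=n\}|\leq\mathfrak c\,n^{d-1}$ for all $v\in\mathscr V$ and $n\geq1$;
\item $X$ leaves $v$ at rate $q(v)\in(0,\mathfrak q]$, and jumps to a neighbor according to a stochastic matrix $\Pi$ with zero diagonal;
\item $\E[\xi(v)]=0$ and $\E[|\xi(v)|^p]\leq p!\,\mathfrak m^p$ for all $v\in\mathscr V$ and $p\in\mathbb N$.
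\end{enumerate}
\end{assumption}

Thus $H(v,v)=q(v)+V(v)+\xi(v)$, and $H(u,v)=-q(u)\Pi(u,v)$ for $u\neq v$. Sites where $V=\infty$ are allowed and carry a Dirichlet condition. We write $\X_H$ for the point process of eigenvalues of $H$, counted with algebraic multiplicity.

\begin{definition}[Rigidity]
$\X_H$ is {\it rigid in} a Borel set $B\subset\mathbb C$ if $\X_H(B)$ almost surely equals a measurable function of the restriction of $\X_H$ to $\mathbb C\setminus B$. It is {\it number rigid} if it is rigid in every bounded Borel set.
\end{definition}

\begin{definition}[Profiles and Covariance Decay]
A {\it profile} is a function $\phi:[1,\infty)\to(0,\infty)$ such that $\phi(2r)/\phi(r)$ is bounded and $\phi(r)/r^a$ is nondecreasing for some $a>0$.

A random field $\eta$ has {\it covariance decay of order} $\beta\geq0$ if $|\mathbf{Cov}[\eta(u),\eta(v)]|\leq C(1+\dist(u,v))^{-\beta}$ for all $u,v$. We set
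\[S_\beta(r):=\begin{cases}r^{2d-\beta}&\text{if }\beta<d,\\ r^d\log(2r)&\text{if }\beta=d,\\ r^d&\text{if }\beta>d.\end{cases}\]
\end{definition}

\begin{notation}
The constants $C,c>0$ may change from line to line, and $f\asymp g$ means $cg\leq f\leq Cg$. We write $\|\cdot\|$ for the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix, $\|\cdot\|_\op$ for the operator norm, and $d_{\mathrm{TV}}\in[0,1]$ for the total variation distance between laws.
\end{notation}

\subsection{Rigidity}

\begin{theorem}\label{thm:rigid}
Suppose that Assumption \ref{ass} holds, that $\xi$ has covariance decay of order $\beta\geq0$, and that
\[\liminf_{\dist(0,v)\to\infty}\frac{V(v)}{\phi(\dist(0,v))}>0\]
for a profile $\phi$. Then $\X_H$ is number rigid in each of the following cases.
\begin{enumerate}
\item $\limsup_{r\to\infty}\phi(r)^2/S_\beta(r)=\infty$.
\item $\beta>0$ and
\begin{equation}\label{eq:test}
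\int_1^\infty\frac{\phi(r)^2}{S_\beta(r)}\,\frac{\mathrm dr}r=\infty.
\end{equation}
If $\beta\geq d$, we also assume here that $\xi^2$ has covariance decay of some positive order.
\end{enumerate}
As in \cite{GGL}, rigidity also holds in every Borel subset of a half-strip $(-\infty,s]+\mathrm i[-s,s]$.
\end{theorem}

\begin{remark}
Case (1) contains the rigidity theorem of \cite{GGL}, without its hypothesis on three-point correlations: take $\phi(r)/r^\alpha$ increasing to infinity slowly enough. Case (2) reaches the critical powers $r^{d/2}$ and $r^{d-\beta/2}$ and goes below them. Its condition on $\xi^2$ is automatic for independent noise and for Gaussian noise.
\end{remark}

\subsection{Optimality}

The growth conditions above cannot be weakened for any integer $d$ or any $\beta$.

\begin{theorem}\label{thm:sharp}
Let $X$ be the simple random walk on $\Z^d$. Suppose either that $\beta>0$ and $\phi$ is a profile for which \eqref{eq:test} fails, or that $\beta=0$ and $\phi(r)=r^d$. Then there are a centered Gaussian noise with covariance decay of order $\beta$ and a potential
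\[V(v)\asymp\phi\big(1+\dist(0,v)\big)+\dist(0,v)^{d/3}\]
such that $\X_H$ is not number rigid. If $\beta>d$, the noise can be taken i.i.d.\ standard Gaussian.
\end{theorem}

On the line, no special choice of potential is needed.

\begin{theorem}\label{thm:line}
Let $X$ be the simple random walk on $\Z$, and let $\xi$ be i.i.d.\ centered Gaussian with any positive variance. Suppose that $V:\Z\to\R$ satisfies
\[\lim_{|x|\to\infty}\frac{V(x)}{\sqrt{\log|x|}}=\infty\qquad\text{and}\qquad\sum_{x\in\Z}\big(V(x+1)-V(x)\big)^2<\infty.\]
Then $\X_H$ is not rigid in any bounded Borel set $B\subset\R$ of positive Lebesgue measure.
\end{theorem}

\begin{corollary}
Let $X$ and $\xi$ be as in Theorem \ref{thm:line}. If $V(x)=|x|^\delta$ with $\delta>0$, then $\X_H$ is number rigid if and only if $\delta\geq1/2$. If $V(x)=\phi(1+|x|)$ for a concave profile $\phi$, then $\X_H$ is number rigid if and only if $\sum_n\phi(n)^2/n^2=\infty$.
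\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:rigid} (2), for $d=1$ and $\beta=2$, with Theorem \ref{thm:line}. In the concave case, use $0\leq\phi(n+1)-\phi(n)\leq\phi(n)/(n-1)$ for $n\geq2$.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

We use the following facts from \cite[Sections 5 and 6.1--6.4]{GGL}. They require only Assumption \ref{ass} and $V(v)/\dist(0,v)^\alpha\to\infty$ for some $\alpha>0$. Almost surely, the spectrum of $H$ is discrete with real parts bounded below, and $\e^{-tH}$ is trace class with the Feynman--Kac kernel. Moreover,
\[\int\e^{-tz}\dd\X_H(z)=\mathrm{Tr}[\e^{-tH}]=\sum_v\e^{-tH}(v,v).\]

\subsection{Step 1. Expansion of the Trace}
For large $k$, set
\[t_k:=\frac1{\phi(2^k)},\qquad b_k:=\frac{\phi(2^k)^2}{S_\beta(2^k)},\qquad w_k(v):=\e^{-t_k(q(v)+V(v))}.\]
Since $t_k\phi(r)\geq(r/2^k)^a$ for $r\geq2^k$, we have $w_k(v)\leq C\exp(-c(\dist(0,v)/2^k)^a)$. Hence, for each $\gamma\geq0$,
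\begin{equation}\label{eq:weights}
\sum_vw_k(v)\leq C2^{kd},\qquad\sup_u\sum_v\frac{w_k(v)}{(1+\dist(u,v))^\gamma}\leq C2^{-kd}S_\gamma(2^k).
\end{equation}
For the second bound, use $w_k\leq C$ when $\dist(u,v)\leq2^k$, and the first bound otherwise.

We claim that
\begin{equation}\label{eq:expansion}
\mathrm{Tr}[\e^{-t_kH}]-\E\big[\mathrm{Tr}[\e^{-t_kH}]\big]=-A_k+B_k+E_k,\qquad\|E_k\|_{L^2}\leq Ct_k^32^{kd},
\end{equation}
where
\[A_k:=t_k\sum_vw_k(v)\xi(v),\qquad B_k:=\frac{t_k^2}2\sum_vw_k(v)\big(\xi(v)^2-\E[\xi(v)^2]\big).\]
Splitting the Feynman--Kac formula according to the jumps of $X$ gives
\[\mathrm{Tr}[\e^{-t_kH}]=\sum_vw_k(v)\e^{-t_k\xi(v)}+\sum_{m\geq2}\ \sum_{v_0,\ldots,v_m=v_0}\ \prod_{i<m}q(v_i)\Pi(v_i,v_{i+1})\int\e^{-\sum_is_i(q+V+\xi)(v_i)}\dd s.\]
The integral is over $s_i\geq0$ with $s_0+\cdots+s_m=t_k$, a set of volume $t_k^m/m!$. Any convex combination $Y$ of values of $\xi$ satisfies $\|Y^p\|_{L^2}\leq p!(2\mathfrak m)^p$. By Taylor expansion, the first sum, once centered, is therefore $-A_k+B_k$ up to an error of the claimed size. Likewise, $\|\e^{-\sum_is_i\xi(v_i)}-1\|_{L^2}\leq Ct_k$.

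Now bound $\e^{-\sum_is_i(q+V)(v_i)}$ by $\sum_{i<m}w_k(v_i)$, and rotate each loop to start at $v_i$. Since $\Pi$ is stochastic, the standard deviation of the sum over $m\geq2$ is at most
\[Ct_k\sum_{m\geq2}\frac{m(\mathfrak qt_k)^m}{m!}\sum_vw_k(v)\leq Ct_k^32^{kd}.\]
This proves \eqref{eq:expansion}. By \eqref{eq:weights}, we also have $\|B_k\|_{L^2}\leq Ct_k^22^{kd}$ and, for $j\leq k$,
\begin{equation}\label{eq:cross}
|\E[A_jA_k]|\leq Ct_jt_k2^{(j-k)d}S_\beta(2^k)\leq C\,\frac{2^{-\varepsilon(k-j)}}{\sqrt{b_jb_k}},\qquad\varepsilon:=\frac{\min\{\beta,d\}}3.
\end{equation}

\subsection{Step 2. Averaging Over Scales}
We construct functions $f_n\to1$, uniformly on bounded sets, such that $\mathbf{Var}[\int f_n\dd\X_H]\to0$.

In case (1), $b_k\to\infty$ along a subsequence. Since $t_k^22^{kd}\leq C/b_k$, we can take the functions $\e^{-t_kz}$ along this subsequence.

In case (2), $\sum_kb_k=\infty$, and the sum over $\mathcal K:=\{k:b_k\geq k^{-2}\}$ still diverges. On $\mathcal K$ we have $t_k^2\leq k^2/S_\beta(2^k)$. Hence $E_k\to0$ in $L^2$ along $\mathcal K$, and so does $B_k$ if $\beta<d$. If $\beta\geq d$, then $\xi^2$ has covariance decay of some order $\gamma\in(0,d)$, and \eqref{eq:weights} gives
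\[\|B_k\|_{L^2}\leq Ct_k^22^{k(d-\gamma/2)}\leq Ck^22^{-k\gamma/2},\qquad k\in\mathcal K.\]
Choose a finite set $F_n\subset\mathcal K\cap[n,\infty)$ with $\Sigma_n:=\sum_{k\in F_n}b_k\geq n$, and let
\[f_n(z):=\frac1{\Sigma_n}\sum_{k\in F_n}b_k\e^{-t_kz}.\]
By \eqref{eq:cross} and $2\sqrt{b_jb_k}\leq b_j+b_k$, the variance of $\Sigma_n^{-1}\sum_{k\in F_n}b_kA_k$ is at most $C/\Sigma_n$. Together with \eqref{eq:expansion}, this gives $\mathbf{Var}[\int f_n\dd\X_H]\to0$.

We conclude as in \cite[Theorem 6.1]{GP}. A Borel subset $B$ of a half-strip contains finitely many eigenvalues, so
\[\X_H(B)=\lim_{n\to\infty}\Big(\E\Big[\int f_n\dd\X_H\Big]-\int_{\mathbb C\setminus B}f_n\dd\X_H\Big)\]
in probability, and hence almost surely along a subsequence.\qed

\section{Couplings and Changes of Variables}\label{sec:coupling}

Both negative results use the following two standard facts.

\begin{lemma}\label{lem:couple}
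Let $\X_1$ and $\X_2$ be point processes on one probability space, whose laws are absolutely continuous with respect to that of $\X_H$. Suppose that, with positive probability, $\X_2=\X_1+\delta_\lambda$ for some $\lambda\in B$. If $B$ is bounded, then $\X_H$ is not rigid in $B$.
\end{lemma}

\begin{proof}
A function that recovers $\X_H(B)$ from the outside configuration would almost surely do the same for $\X_1$ and $\X_2$. With positive probability these agree outside $B$ and have different counts in $B$.
\end{proof}

\begin{lemma}\label{lem:TV}
Let $W$ be a Gaussian vector in $\R^m$ with covariance $\sigma^2I$, and let $h:\R^m\to\R^m$ be bounded and $\frac12$-Lipschitz. Then $\mathrm{id}+h$ is a bijection with a $2$-Lipschitz inverse, and
\[d_{\mathrm{TV}}\big(W+h(W),W\big)^2\leq\E\big[\sigma^{-2}\|h(W)\|^2+\|Dh(W)\|^2\big].\]
\end{lemma}

\begin{proof}
The first claim is the contraction principle. By a change of variables, the relative entropy of $W+h(W)$ with respect to $W$ is
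\[\E\Big[\frac{\langle W-\E[W],h\rangle}{\sigma^2}+\frac{\|h\|^2}{2\sigma^2}-\log\det(I+Dh)\Big].\]
Gaussian integration by parts replaces the first term with $\mathrm{Tr}[Dh]$. If $\|M\|_\op\leq\frac12$, the logarithmic series gives $|\mathrm{Tr}[M]-\log\det(I+M)|\leq\|M\|^2$. Now apply Pinsker's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Write $|v|:=\dist(0,v)$. When $\beta>0$, adding $r^{d/3}$ to $\phi$ preserves the hypotheses, because $S_\beta(r)\geq cr^d$. So we may assume that $\phi(r)\geq r^{d/3}$.

\subsection{Step 1. A Sequence That Can Be Shifted}
We construct a stationary centered Gaussian sequence $(\xi_n)$ and numbers $\Phi_n\asymp\phi(n^{1/d})$, $n\geq1$, such that
\begin{enumerate}
\item[(a)] $(\xi_n)$ is the sum of an i.i.d.\ standard Gaussian sequence and an independent Gaussian sequence, which vanishes if $\beta>d$;
\item[(b)] $|\E[\xi_m\xi_n]|\leq C(1+|m-n|)^{-\beta/d}$;
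\item[(c)] $(\Phi_n+\xi_n)_{n\geq1}$ and $(\Phi_{n+1}+\xi_{n+1})_{n\geq1}$ have equivalent laws.
\end{enumerate}
All variables $\zeta$ below are independent standard Gaussians. If $\beta=0$, take $\xi_n=\zeta_n+\zeta_*$ and $\Phi_n=n$. Otherwise, let $N_j:=2^{jd}$, let $J:=\{0\}$ if $\beta>d$ and $J:=\{0,1,2,\ldots\}$ if $\beta\leq d$, and set
\[\xi_n:=\sum_{j\in J}2^{-j(\beta+d)/2}\sum_{0\leq i<N_j}\zeta_{j,n-i},\qquad s_k:=N_k\sum_{j\in J,\,j\leq k}2^{j(d-\beta)}\asymp S_\beta(2^k).\]
Then (a) holds. So does (b), since $0\leq\E[\xi_m\xi_n]\leq\sum_{j:N_j>|m-n|}2^{-j\beta}$.

For each $k\geq0$, translate the variables $\zeta_{j,i}$ with $j\leq k$ and $N_k\leq i<2N_k$ by $2^{j(d-\beta)/2}\phi(2^k)/s_k$. The squared norm of this translation is $\sum_k\phi(2^k)^2/s_k$, which is finite because \eqref{eq:test} fails. It translates $\xi_n$ by some $\Delta_n\geq0$. The contribution of the index $k$ to $(\Delta_n)$ is supported in $[N_k,3N_k)$ and has total mass $\phi(2^k)$. Since $\phi$ is a profile, $\Phi_n:=1+\sum_{i<n}\Delta_i\asymp\phi(n^{1/d})$. Property (c) follows from stationarity and the Cameron--Martin theorem.

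Let $\kappa>0$ be one minus the total variation distance between the laws in (c).

\subsection{Step 2. The Potential and the Noise}
Let $(z_n)_{n\geq0}$ be a discrete Hilbert curve in $\{0,1,\ldots\}^d$. This is a nearest-neighbor enumeration starting at $0$, in which each block $\{z_n:i2^{kd}\leq n<(i+1)2^{kd}\}$ is a cube of side $2^k$. The points $v_n:=10z_n$ thus satisfy $|v_m-v_n|\leq C|m-n|^{1/d}$ and $|v_n|\asymp n^{1/d}$.

Let $L$ be a large integer; no constant in the estimates below depends on $L$. Put $g(v):=\phi(L+|v|)$. Since $\phi(r)\geq r^{d/3}$,
\begin{equation}\label{eq:gsum}
\lim_{L\to\infty}\sum_vg(v)^{-7/2}=0.
\end{equation}
Set $U(v_n):=\Phi_{n+L^d}$ and $\xi(v_n):=\xi_{n+L^d}$. At every other site, let $\xi(v)$ be an independent standard Gaussian, and let $U(v):=K^{\iota(v)}g(v)$, where $\iota(v)\in\{1,\ldots,10^d\}$ labels the class of $v$ modulo $10\Z^d$. By (b), $\xi$ has covariance decay of order $\beta$. For a large enough constant $K$,
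\begin{equation}\label{eq:rough}
U\asymp g,\qquad|U(u)-U(v)|\geq g(v)\quad\text{whenever }0<|u-v|\leq9.
\end{equation}
Write $-H_X=I+T$, so that $\|T\|_\op\leq1$, and define
\[V(v):=U(v)-1+\chi(v),\qquad\chi(v):=\sum_{u:|u-v|=1}\frac{T(u,v)^2}{U(u)-U(v)}.\]
For each large $L$, this potential has the required order of growth.

Let $\mathcal Y:=\sum_v\delta_{U(v)+\xi(v)}$. By (c), two copies of $\mathcal Y$ can be coupled so that the second equals the first plus one point with probability at least $\kappa$. We show below that
\begin{equation}\label{eq:diag}
\lim_{L\to\infty}d_{\mathrm{TV}}(\X_H,\mathcal Y)=0.
\end{equation}
For large $L$, two copies of $\X_H$ can then be coupled in the same way with positive probability. Lemma \ref{lem:couple}, applied to a large interval, proves the theorem.

\subsection{Step 3. Proof of \eqref{eq:diag}}
We restrict $H$, $\mathcal Y$ and the sum defining $\chi$ to a finite box centered at $0$, and prove \eqref{eq:diag} uniformly in the box. This suffices. Indeed, the ordered eigenvalues converge as the box grows, by the min-max principle, and $d_{\mathrm{TV}}$ is lower semicontinuous under weak convergence. Write $H=T+W$, where $W=U+\chi+\xi$.

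Let $\mathcal A$ be the event that $|\xi(v)|\leq g(v)^{1/4}$ for all $v$. By \eqref{eq:gsum}, $\PP[\mathcal A]\to1$. Fix $v$ and write $g=g(v)$. Let $\mu_v$ be the spectral measure of $H$ at $\delta_v$, and let $H^v$ be $H$ with the site $v$ removed. Set $J_v:=[U(v)-g/2,U(v)+g/2]$, and let $\mathcal N_v$ consist of the points of $J_v$ within $g^{-7}$ of the spectrum of $H^v$.

On $\mathcal A$, the min-max principle shows that $H^v$ has at most $|\{u:g(u)\leq Cg\}|\leq Cg^3$ eigenvalues within distance $1$ of $J_v$. Thus $\mathcal N_v$ has Lebesgue measure $|\mathcal N_v|\leq Cg^{-4}$. The set $\mathcal N_v$ does not depend on $\xi(v)$, and spectral averaging \cite{SW} states that $\int_\R\mu_v(\mathcal N)\dd W_v=|\mathcal N|$ for every fixed Borel set $\mathcal N$. Integrating over the independent component of $\xi(v)$ gives
\[\PP\big[\mathcal A\cap\{\mu_v(\mathcal N_v)\geq1/2\}\big]\leq Cg^{-4}.\]
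On $\mathcal A$, Chebyshev's inequality also gives $\mu_v(\R\setminus J_v)\leq Cg^{-3/2}<1/2$. So there is an event $\Omega\subset\mathcal A$, with $\PP[\Omega]\to1$, on which $H$ has an eigenvalue $\lambda_v\in J_v\setminus\mathcal N_v$ for every $v$.

The corresponding eigenvector is $\psi_v=\delta_v-(H^v-\lambda_v)^{-1}T\delta_v$. By \eqref{eq:rough}, $|W_u-\lambda_v|\geq g/4$ when $0<|u-v|\leq9$. Expand the resolvent nine times in $T$. The remainder has norm at most $g^7(4/g)^9$, so in $\ell^2$,
\begin{equation}\label{eq:psi}
\psi_v=\delta_v-(W-\lambda_v)^{-1}T\delta_v+O(g^{-2}).
\end{equation}
The matrix with columns $\psi_v$ is therefore the identity, plus a small nearest-neighbor matrix, plus a matrix of small Hilbert--Schmidt norm. It is invertible for large $L$, and hence $\X_H=\sum_v\delta_{\lambda_v}$ on $\Omega$.

Let $h_v(\xi):=\lambda_v-U(v)-\xi(v)$. The eigenvalue equation at $v$ and \eqref{eq:psi} give
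\[\lambda_v=W_v-\sum_{u:|u-v|=1}\frac{T(u,v)^2}{W_u-\lambda_v}+O(g^{-2}).\]
In particular, $W_u-\lambda_v=U(u)-U(v)+O(g^{1/4})$ in this sum, and the choice of $\chi$ yields $|h_v|\leq Cg^{-7/4}$. For two configurations $\xi,\xi'\in\Omega$, symmetry of $H$ gives
\[(\lambda_v'-\lambda_v)\langle\psi_v,\psi_v'\rangle=\langle\psi_v,(\xi'-\xi)\psi_v'\rangle.\]
Both vectors equal $1$ at $v$ and have norm $O(g^{-1})$ off $v$. Therefore $|h_v(\xi')-h_v(\xi)|\leq Cg^{-2}\|\xi'-\xi\|$.

Extend each $h_v$ to all configurations with the same supremum and Lipschitz bounds. Apply Lemma \ref{lem:TV} to the i.i.d.\ component of $\xi$, conditionally on the other component. We obtain
\[d_{\mathrm{TV}}(\X_H,\mathcal Y)\leq\PP[\Omega^c]+C\Big(\sum_vg(v)^{-7/2}\Big)^{1/2},\]
which proves \eqref{eq:diag}.\qed

\section{The Commutator Equation on the Line}\label{sec:comm}

Let $T$ be any real symmetric matrix on $\Z$ with $|T(x,y)|\leq\one_{\{|x-y|=1\}}$. Let $W=U+\xi$, where the $\xi_x$ are i.i.d.\ $N(0,\sigma^2)$ and $U$ is deterministic, with
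\begin{equation}\label{eq:U}
\lim_{|x|\to\infty}\frac{U(x)}{\sqrt{\log|x|}}=\infty,\qquad\sum_{|x|\geq4}\big(U(x+1)-U(x)\big)^2\leq\Lambda.
\end{equation}
Then $H_W:=T+W$ is almost surely bounded below with compact resolvent. Until the end of Section \ref{sec:removal}, constants depend only on $\sigma$ and $\Lambda$. In particular, they do not depend on $U(0)$, $U(1)$ or $U(2)$.

Viewing matrices as functions on $\Z^2$, define $\LL Y:=[Y,H_W]$, that is,
\[\LL Y(x,y)=(W_y-W_x)Y(x,y)+\sum_\pm\big(T(y,y\pm1)Y(x,y\pm1)-T(x,x\pm1)Y(x\pm1,y)\big).\]
For a finite subset $D$ of $\mathbb H:=\{(x,y):x<y\}$, let $\LL_D$ be the restriction of $\LL$ to $\ell^2(D)$. This matrix is symmetric. It is almost surely invertible, since its determinant is a polynomial in $W$ with top-degree part $\prod_{(x,y)\in D}(W_y-W_x)$. Let $I_n:=\{-n,\ldots,n\}$ and $D_n:=\mathbb H\cap I_n^2$.

\begin{proposition}\label{prop:decay}
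Let $\Omega_n$ be the set of $W\in\R^{I_{3n}}$ such that $\|\LL_{D_{3n}}^{-1}\|_\op\leq n^5$ and
\[|(\LL_{D_{3n}}^{-1}F)(z)|\leq n^{-3}\|F\|\]
for every $F$ supported in $D_n$ and every $z\in\mathbb H$ with $\|z\|_\infty\in\{2n,2n+1\}$. Then $\PP[\Omega_n^c]\leq C(\log n)^{-2}$ for all $n\geq2$.
\end{proposition}

\subsection{Step 1. Averaging in a Monotone Direction}

\begin{lemma}\label{lem:wegner}
Let $W$ be a random vector with a density. Let $L(W)$ be a real symmetric matrix, affine in $W$, with $\det L\not\equiv0$. Suppose that $L(W+\theta\tau)=L(W)+\theta Q^2$ for a fixed vector $\tau$, where $Q$ is diagonal, at least $1$ on a set $S$ and zero elsewhere. Suppose also that the $W_x$ with $\tau(x)\neq0$ are independent of each other and of the remaining coordinates, and have $C^1$ densities $\rho_x$ with $\|\rho_x'\|_1\leq\mathfrak v$. Then, for $M>0$,
\[\PP\big[\|\one_SL(W)^{-1}\one_S\|_\op>M\big]\leq\mathfrak v\,\|\tau\|_1|S|/M.\]
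\end{lemma}

\begin{proof}
Take a line parallel to $\tau$ through a point where $L$ is invertible, and let $K:=QL^{-1}Q$ at that point. Then $Q(L+\theta Q^2)^{-1}Q=K(I+\theta K)^{-1}$. The nonzero eigenvalues of this symmetric matrix are $(\theta+1/\kappa_i)^{-1}$, where the $\kappa_i$ are the nonzero eigenvalues of $K$. There are at most $|S|$ of them, so the event meets the line in a set of $\theta$ of measure at most $2|S|/M$.

Condition on the coordinates where $\tau=0$, and let $\rho$ be the density of the others. On almost every line, $\sup_\theta\rho\leq\frac12\int|\tau\cdot\nabla\rho|\dd\theta$. Integrating over lines bounds the probability by $\|\tau\cdot\nabla\rho\|_1|S|/M$.
\end{proof}

The next bound is a form of one-dimensional localization (cf.\ \cite{KS}). We include a proof because we need uniformity in $U$ and $E$.

\begin{lemma}\label{lem:loc}
For a finite interval $I$ and $E\in\R$, let $G_I:=(H_I-E)^{-1}$, where $H_I$ is the restriction of $H_W$ to $I$. Then $\E[|G_I(x,y)|^{1/2}]\leq C\e^{-c|x-y|}$ for all $x,y\in I$.
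\end{lemma}

\begin{proof}
By Lemma \ref{lem:wegner} with $\tau=\one_{\{x,y\}}$, the expectation is at most a constant $C_0$. This remains true if the other sites have arbitrary densities.

Let $x<y$ and $w:=16C_0^2$. Write $N(0,\sigma^2)=p\nu+(1-p)\nu'$, where $\nu$ is uniform on $[-w,w]$ and $0<p<1$. Mark each site $k\in(x,y)$ with $k-x$ odd independently with probability $p$. Sample $\xi_k$ from $\nu$ if $k$ is marked, and from $\nu'$ if not.

Condition on the marks. Let $k$ be the first marked site, and let $I_-$ and $I_+$ be the two components of $I\setminus\{k\}$. By the Schur complement formula,
\[|G_I(x,y)|\leq|G_{I_-}(x,k-1)|\;|\xi_k-s|^{-1}\;|G_{I_+}(k+1,y)|,\]
where $s$ does not depend on $\xi_k$. The average of $|\xi_k-s|^{-1/2}$ over $\xi_k$ is at most $2w^{-1/2}=1/(2C_0)$, and the two outer factors are independent. By induction, the conditional expectation of $|G_I(x,y)|^{1/2}$ is at most $C_02^{-m}$ when there are $m$ marks. Averaging over the marks gives $C_0(1-p/2)^{\lfloor(y-x)/2\rfloor}$.
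\end{proof}

We now start the proof of Proposition \ref{prop:decay}. We may assume that $n$ is large. Set
\[r:=\lceil(\log n)^2\rceil,\qquad\ell:=\lceil(\log n)^{1/4}\rceil,\qquad\Sigma(a,b):=\{(x,y):0<y-x\leq2r,\ a<y<b\}.\]
Lemma \ref{lem:wegner} with $\tau(x)=x$ on $I_{3n}$ gives $\PP[\|\LL_D^{-1}\|_\op>M]\leq Cn^4/M$ for each $D\subset D_{3n}$. Hence, outside an event of probability $C/n$,
\begin{equation}\label{eq:global}
\|\LL_{D_{3n}}^{-1}\|_\op\leq n^5,\qquad\|\LL_{\Sigma(a,b)}^{-1}\|_\op\leq n^7\quad\text{for all }n\leq a<b\leq3n.
\end{equation}
Let $F$ be supported in $D_n$ with $\|F\|\leq1$, and let $Y:=\LL_{D_{3n}}^{-1}F$, extended by zero. Then $|Y|\leq n^5$, and $\LL Y=0$ on $D_{3n}\setminus D_n$. None of the events below depends on $F$.

\subsection{Step 2. Away From the Diagonal}
We claim that, outside an event of probability $C/n$,
\begin{equation}\label{eq:off}
|Y(z)|\leq\eta:=\e^{-cr}\quad\text{for all $z=(x,y)$ with $y-x>2r$ and $n+r<\|z\|_\infty\leq3n-r$.}
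\end{equation}
The square of radius $r$ around such a $z$ lies in $D_{3n}\setminus D_n$. It is a product $I\times I'$ of disjoint intervals, so $H_I$ and $H_{I'}$ are independent. If $(E_j,\psi_j)$ are orthonormal eigenpairs of $H_I$, then
\[\LL_{I\times I'}^{-1}\big((x,y),(x',y')\big)=\sum_j\psi_j(x)\psi_j(x')(H_{I'}-E_j)^{-1}(y,y').\]
There is a similar formula with $I$ and $I'$ exchanged. Lemma \ref{lem:loc} thus gives $\E[|\LL_{I\times I'}^{-1}(z,z')|^{1/2}]\leq Cr\e^{-cr}$ whenever $\|z-z'\|_\infty=r$. Since $\LL Y=0$ on the square,
\[|Y(z)|\leq2n^5\sum_{z':\|z-z'\|_\infty=r}|\LL_{I\times I'}^{-1}(z,z')|.\]
Markov's inequality and a union bound prove \eqref{eq:off}, because $\e^{-cr}$ decays faster than any power of $n$.

\subsection{Step 3. Barriers}
Call $k\in10r\Z\cap[3n/2,5n/2]$ {\it admissible} if $U$ oscillates by at most $1$ on $[k-3r,k+3r]$. By \eqref{eq:U} and the Cauchy--Schwarz inequality, at most $6r\Lambda$ values of $k$ are not admissible.

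Fix a smooth probability density supported in $[0,1]$. For admissible $k$, let $\nu$ be the law of the block $(\xi_y)_{|y-k|<\ell}$ under which the variables $\xi_y-10(y-k+2\ell)$ are independent with this density. The Gaussian law of the block can be written as $p\nu+(1-p)\nu'$, with $p=\e^{-C\ell^3}=n^{-o(1)}$. Mark each admissible $k$ independently with probability $p$. Sample its block from $\nu$ if it is marked, and from $\nu'$ if not.

There are at least $cn/r$ admissible sites on each side of $2n$. So, outside an event of probability $C/n$, we can choose marked sites
\[k_{-r}<\cdots<k_0<2n,\qquad2n+1<k_1<\cdots<k_{r+1}\]
as a function of the marks. We now condition on the marks.

The $\xi_x$ with $k_i-3r\leq x\leq k_i-\ell$ are still Gaussian. Outside an event of probability $Cr^2\e^{-c\ell^2}\leq C/r$, they are all at most $10\ell$. By admissibility and the choice of $\nu$, we then have, for every $i$,
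\begin{equation}\label{eq:barrier}
W_y-W_x\geq8\qquad\text{whenever }|y-k_i|<\ell\text{ and }0<y-x\leq2r.
\end{equation}

Next, let $\Sigma_i:=\Sigma(k_i,k_{i+1})$ for $|i|\leq r$, and let
\[\tau_i(x):=\big(\min\{x-k_i-\ell,0\}+\max\{x-k_{i+1}+\ell+1,0\}\big)\one_{\{k_i-2r<x<k_{i+1}\}}.\]
This function is integer valued, with $\|\tau_i\|_1\leq Cr^2$ and $\tau_i(y)\geq\tau_i(x)$ for $(x,y)\in\Sigma_i$. The set $S_i\subset\Sigma_i$ where the inequality is strict has at most $Cr^2$ points. It contains every $(x,y)\in\Sigma_i$ with $y$ within distance $\ell$ of $k_i$ or $k_{i+1}$. The support of $\tau_i$ meets no unmarked block, so Lemma \ref{lem:wegner} applies conditionally on the marks. Outside an event of probability $C/r$, we obtain
\begin{equation}\label{eq:local}
\|\one_{S_i}\LL_{\Sigma_i}^{-1}\one_{S_i}\|_\op\leq r^6\qquad\text{for all }|i|\leq r.
\end{equation}
Note that this bound does not depend on the distance between the barriers.

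\subsection{Step 4. Along the Diagonal}
Assume \eqref{eq:global}--\eqref{eq:local}, and let $m(y):=\max_{0<y-x\leq2r}|Y(x,y)|$. Recall that $Y$ vanishes on the diagonal. If $|y-k_i|<\ell$, then $\LL Y=0$, \eqref{eq:off} and \eqref{eq:barrier} give
\[8m(y)\leq4\max\{m(y-1),m(y),m(y+1),\eta\}.\]
Iterating $\ell$ times,
\begin{equation}\label{eq:gain}
m(k_i)\leq2^{-\ell}\max_{|y-k_i|\leq\ell}m(y)+\eta.
\end{equation}

On $\Sigma_i$, the equation $\LL Y=0$ reads $\LL_{\Sigma_i}(Y|_{\Sigma_i})=F_1+F_2$. Here $F_1$ comes from the neighbors in the rows $y=k_i$ and $y=k_{i+1}$ of the strip, and is supported in $S_i$. The term $F_2$ comes from the neighbors with $y-x=2r+1$. Thus
\begin{equation}\label{eq:sources}
\|F_1\|\leq2\sqrt r\max\{m(k_i),m(k_{i+1})\},\qquad\|F_2\|\leq2\sqrt n\,\eta.
\end{equation}
Apply \eqref{eq:local} to $F_1$ and \eqref{eq:global} to $F_2$, on both $\Sigma_{i-1}$ and $\Sigma_i$, and insert the result into \eqref{eq:gain}. For $-r<i\leq r$, this gives
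\[m(k_i)\leq2^{-\ell}r^7\max\{m(k_{i-1}),m(k_i),m(k_{i+1})\}+n^8\eta.\]
For large $n$ we have $2^{-\ell}r^7\leq1/2$. Iterating $r$ times,
\[\max\{m(k_0),m(k_1)\}\leq2^{-r}n^5+2n^8\eta,\]
which decays faster than any power of $n$. Now \eqref{eq:global} and \eqref{eq:sources} on $\Sigma_0$ give $m(2n),m(2n+1)\leq n^{-3}$.

The map $(x,y)\mapsto(-y,-x)$ carries $\LL$ to minus the corresponding operator for the reflections of $T$ and $W$. So the same argument bounds $Y(x,y)$ when $x\in\{-2n,-2n-1\}$ and $y-x\leq2r$. All other points of $\mathbb H$ with $\|z\|_\infty\in\{2n,2n+1\}$ are covered by \eqref{eq:off}. The excluded events have total probability at most $C/r$, which proves Proposition \ref{prop:decay}.\qed

\section{Proof of Theorem \ref{thm:line}}\label{sec:line}

\subsection{Step 1. Removing a Small Perturbation}\label{sec:removal}
We keep the setting of Section \ref{sec:comm}. Call a map $R$ from $\R^{I_n}$ to the real symmetric matrices supported in $I_n^2$ {\it $n$-small} if
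\[\sup\|R\|\leq n^{-30}\qquad\text{and}\qquad\mathrm{Lip}(R)\leq n^{-10}.\]

\begin{proposition}\label{prop:removal}
There are constants $n_*$ and $C$ such that, if $n\geq n_*$ and $R$ is $n$-small, then
\[d_{\mathrm{TV}}\big(\X_{H_W+R(W)},\X_{H_W}\big)\leq C/\log n.\]
\end{proposition}

\begin{proof}
{\it The linear equation.} Let $W\in\Omega_n$, and let $R$ be a symmetric matrix supported in $I_n^2$. Set $Y:=-\LL_{D_{3n}}^{-1}(R|_{\mathbb H})$, and let $A$ be the antisymmetric matrix that equals $Y\one_{D_{2n}}$ on $\mathbb H$. The matrix $K:=[A,H_W]$ is symmetric. Write
\[R+K=h+E,\]
where $h$ is diagonal and $E$ has zero diagonal.

The matrix $h$ is the diagonal part of $R+[A,T]$. On $D_{2n}$ we have $E=-\LL(Y\one_{D_{3n}\setminus D_{2n}})$, and on $\mathbb H\setminus D_{2n}$ we have $E=\LL(Y\one_{D_{2n}})$. Both expressions involve only hopping terms, and only the values $Y(z)$ with $\|z\|_\infty\in\{2n,2n+1\}$. Thus $A$, $h$ and $E$ are obtained from $(R,Y)$ by linear maps of norm at most $C$ that do not depend on $W$.

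By the definition of $\Omega_n$, the linear maps $R\mapsto A$ and $R\mapsto h$ have norm at most $Cn^5$, while $R\mapsto E$ has norm at most $n^{-1}$. By the resolvent identity, all three maps are $Cn^{10}$-Lipschitz functions of $W\in\Omega_n$.

{\it One conjugation.} Now let $R=R(W)$ be $n$-small. As functions on $\Omega_n$, the matrices $A$, $h$ and $K=h+E-R$ are bounded by $Cn^{-25}$ and are $Cn^{-5}$-Lipschitz. The matrix $E$ is bounded by $n^{-31}$ and is $Cn^{-11}$-Lipschitz. Since $A$ is finitely supported and antisymmetric, $\e^A$ is orthogonal and preserves the domain of $H_W$. We have
\[\e^A(H_W+R)\e^{-A}=H_W+h+E+Q,\]
where
\[Q:=\int_0^1(\e^{sA}K\e^{-sA}-K)\dd s+\e^AR\e^{-A}-R.\]
For antisymmetric $A$ and $A'$, $\|\e^A-\e^{A'}\|_\op\leq\|A-A'\|$. Hence $Q$ is bounded by $Cn^{-50}$ and is $Cn^{-30}$-Lipschitz. The matrices $h$, $E$ and $Q$ are supported in $I_{2n+1}^2$.

Regard $h$ as a vector in $\R^{I_{3n}}$. By Kirszbraun's theorem, followed by projection onto a ball, $h$ and $E+Q$ extend to all of $\R^{I_{3n}}$ with the same bounds. For $n\geq n_*$, the map
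\[R':=(E+Q)\circ(\mathrm{id}+h)^{-1}\]
is then $3n$-small. By Lemma \ref{lem:TV}, we can couple $W$ with a copy $W'$ so that $W'=W+h(W)$ with probability at least $1-Cn^{-4}$. By Proposition \ref{prop:decay}, the following therefore holds with probability at least $1-C(\log n)^{-2}$:
\begin{equation}\label{eq:step}
H_W+R(W)\text{ is unitarily equivalent to }H_{W'}+R'(W'),\quad\text{and}\quad\|W'-W\|\leq Cn^{-25}.
\end{equation}

{\it Iteration.} Repeat this construction at the scales $3^kn$, and join the couplings into a Markov chain $W^0,W^1,\ldots$. Each $W^k$ has the law of $W$, and comes with a deterministic $3^kn$-small map $R_k$, where $R_0=R$. The failure probabilities in \eqref{eq:step} sum to at most $C/\log n$. By the Borel--Cantelli lemma, there is a $W^\infty$ with $\|W^k-W^\infty\|\to0$ almost surely. This limit also has the law of $W$.

If no step fails, then $H_{W^0}+R(W^0)$ has the same eigenvalues as $H_{W^k}+R_k(W^k)$ for every $k$. The difference between the latter operator and $H_{W^\infty}$ tends to zero in norm. By the min-max principle, $H_{W^0}+R(W^0)$ and $H_{W^\infty}$ have the same eigenvalues, with multiplicities.
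\end{proof}

\subsection{Step 2. Cutting Bonds}
Multiplying $H$ by $2$, we may assume that $H=T_0+U+\xi$, where $T_0(x,y)=-\one_{\{|x-y|=1\}}$ and $U$ satisfies \eqref{eq:U}. For $j\in\{1,2\}$ and $w>0$, let $u_j:=w\one_{\{0\}}+2w\one_{\{j\}}$, and let $P_j$ be the part of $T_0$ on the bonds that touch $\{0,j\}$. Define
\[\X_j:=\X_{H+u_j},\qquad\mathcal Y_j:=\X_{H+u_j-P_j}.\]
We claim that
\begin{equation}\label{eq:cut}
\lim_{w\to\infty}d_{\mathrm{TV}}(\X_j,\mathcal Y_j)=0.
\end{equation}

On the support of $P_j$ we have $|u_j(y)-u_j(x)|\geq w$. Set $A(x,y):=-P_j(x,y)/(u_j(y)-u_j(x))$ there, and $A:=0$ elsewhere. Then $A$ is deterministic and antisymmetric, $\|A\|\leq C/w$, and $[A,u_j]=-P_j$. Consequently,
\[\e^A(H+u_j)\e^{-A}=H+u_j-P_j+R,\qquad R:=\int_0^1\Big(\e^{sA}\big([A,H]-P_j\big)\e^{-sA}+P_j\Big)\dd s.\]
The matrix $R$ is supported in $I_4^2$. It is an affine function of $(\xi_x)_{x\in I_4}$ whose coefficients are $O(1/w)$.

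Fix $n\geq\max\{n_*,4\}$, and project $R$ onto the ball of radius $n^{-30}$. For large $w$ the result is $n$-small, and it equals $R$ with probability tending to one as $w\to\infty$. Apply Proposition \ref{prop:removal} with hopping $T_0-P_j$ and potential $U+u_j$; its constants do not depend on $w$. The upper limit in \eqref{eq:cut} is thus at most $C/\log n$. Since $n$ is arbitrary, \eqref{eq:cut} follows.

\subsection{Step 3. Conclusion of Proof}
Write $W=U+\xi$. The operator $H+u_j-P_j$ is the direct sum of its restrictions to $(-\infty,-1]$, to the single sites $0,\ldots,j$, and to $[j+1,\infty)$. Hence there is one measurable map $\Psi_w$ such that
\[\mathcal Y_1=\Psi_w\big((W_x)_{x\leq0},(W_x)_{x\geq1}\big),\qquad\mathcal Y_2=\Psi_w\big((W_x)_{x\leq0},(W_{x+1})_{x\geq1}\big)+\delta_{W_1}.\]
The increments of $U$ are square summable, so $(W_x)_{x\geq1}$ and $(W_{x+1})_{x\geq1}$ have equivalent laws by the Cameron--Martin theorem. Copies of them can thus be coupled to agree with a probability $\kappa>0$ that does not depend on $w$. In the formula for $\mathcal Y_2$, the variable $W_1$ is independent of the arguments of $\Psi_w$.

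Let $B\subset\R$ be a bounded Borel set of positive measure. We obtain a coupling in which $\mathcal Y_2=\mathcal Y_1+\delta_\lambda$ for some $\lambda\in B$, with probability at least $\kappa\,\PP[W_1\in B]>0$. By \eqref{eq:cut}, for large $w$ the processes $\X_1$ and $\X_2$ can be coupled so that the same relation holds with positive probability. Their laws are absolutely continuous with respect to that of $\X_H$, because $u_j$ is finitely supported. Lemma \ref{lem:couple} shows that $\X_H$ is not rigid in $B$.\qed

\end{document}
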